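\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bo}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Survival of contact processes in dynamic random environments\\ is not monotone in the speed of the environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infection rate across each edge of $\Z^d$ is modulated by an independent copy of an arbitrary irreducible finite Markov chain. The critical value of the resulting contact process is computed to second order as $d\to\infty$. The second-order term shows that, for every nonconstant environment, the critical value is not monotone in the speed of the environment once $d$ is large. In particular, monotonicity in the update speed fails for the contact process on dynamical percolation. It fails at every density in high dimensions, and in every dimension for a large finite range and a suitable density. Raising the speed can switch between survival and extinction any prescribed number of times. For two-state environments with two positive rates, on edges or on sites, monotonicity fails on the nearest-neighbor lattice in every dimension.
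\end{abstract}

\section{Introduction}

In the contact process of Harris \cite{Harris}, infected sites of a graph recover at rate one and pass the infection across each edge at rate $\lambda$. The infection survives when $\lambda$ exceeds a critical value. If the rates are driven by a Markovian random environment, a second parameter appears: the speed $\gamma$ at which the environment evolves. A basic question about such models is how the critical value depends on this speed.

When only the infection rates are random, the known results suggest that speed helps the infection. Broman \cite{Broman} found the largest Poisson process dominated by a two-state Markov-modulated Poisson process (MMPP), and its rate increases with the speed. Stover \cite{Stover} extended this domination to a class of chains with more states. He deduced survival criteria for the contact process in a multitype random environment (CPMRE), and in his examples these require a sufficiently fast environment. The criteria are sufficient conditions and do not locate the critical value.

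The most studied example is the contact process on dynamical percolation, introduced by Linker and Remenik \cite{LR}; see also \cite{HUVV,SS,DM}. Each edge is resampled at rate $\gamma$ and is then open with probability $p$. Let $\lambda_0(\gamma,p)$ be the critical infection rate per open edge. It is shown in \cite{LR} that $\lambda_0(\gamma,p)/\gamma$ is nonincreasing in $\gamma$, that $\lambda_0$ tends to the critical value of the averaged process as $\gamma\to\infty$, and that on $\Z$ it diverges as $\gamma\to0$. Whether $\lambda_0$ itself is nonincreasing in $\gamma$ was left open. For the herds process, which describes regular graphs with edge switching, Schapira and Valesin \cite{SV} proved that the critical value does decrease with the speed.

We show that this monotonicity is false on $\Z^d$ for large $d$, and that it is false there for every nonconstant finite-state edge environment. The reason is a balance between two effects. Let $c(t)$ be the autocovariance of the rate on one edge, and suppose that a site has just infected a neighbor.
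\begin{enumerate}
\item[(i)] The edge just used is probably a good one. At a time $t$ later, its excess rate is proportional to $c(t)$. This is useful if exactly one endpoint is still infected, which has probability $2e^{-t}-2e^{-2t}$.
\item[(ii)] The edges which have not transmitted are probably slightly bad. The resulting deficit is also proportional to $c(t)$. It matters while the first site remains infected, which has probability $e^{-t}$.
\end{enumerate}
Both probabilities integrate to one, so the effects cancel in a very slow environment. Both vanish in a very fast one. In between, the loss exceeds the gain.

First-order asymptotics in high dimensions are known for the standard contact process \cite{Griffeath} and in static environments \cite{Xue}. The second order was found for the standard spread-out process by the lace expansion \cite{HS}. Our formula is the one suggested by a pair approximation. St-Onge et al.\ \cite{StOnge} used a nonrigorous approximation of this kind to predict nonmonotone thresholds on rewired networks with heterogeneous degrees.

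The proof starts from the tool of \cite{Broman,Stover}, the conditional law of the environment given the observed arrivals. Those papers bound the conditional intensity by its worst value. We retain its fluctuations and absorb them into a corrected particle count, in the manner of the perturbed test function method \cite{Kushner}. Survival then follows from a block construction in the tradition of \cite{BDS}.

The results are stated next. Section \ref{sec:cif} introduces the conditional intensities and the corrected count. Section \ref{sec:surv} locates the critical value, and Section \ref{sec:speed} treats its dependence on the speed. The drift of the corrected count is computed in Section \ref{sec:drift}.

\subsection{Main results}

\subsubsection{The critical value to second order}

We consider two graphs on $\Z^d$. In the \emph{nearest-neighbor graph}, $x\sim y$ if $\|x-y\|_1=1$. In the \emph{range $R$ graph}, $x\sim y$ if $0<\|x-y\|_\infty\le R$. The degree is denoted by $N$.

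Let $T$ be an irreducible generator on a finite set, with stationary distribution $\pi$. Distributions are row vectors and functions are column vectors. Let $\beta\ge0$ be a function with $\pi\beta=1$, and put $b=\max\beta\ge1$. Each edge $e$ carries an independent stationary chain $B^e$ with generator $T$. Infected sites recover at rate one, and the infection crosses $e$ at rate $\lambda\beta(B^e_t)$.

The usual graphical construction shows that the set $\eta_t$ of infected sites is increasing in $\lambda$ and additive in $\eta_0$. The process \emph{survives} if, started from one site, it is nonempty at all times with positive probability. By additivity, any finite nonempty initial set may be used. Let $\lambda_c$ be the infimum of the $\lambda$ for which it survives.

By irreducibility, there are $\Gamma\ge1$ and $v>0$ such that
\begin{equation}\label{eq:mix}
\|\mu e^{tT}\|_1\le\Gamma e^{-vt}\|\mu\|_1\qquad\text{for all $t\ge0$ and all row vectors with }\mu\bo=0 .
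\end{equation}
Define
\begin{equation}\label{eq:A}
c(t)=\operatorname{Cov}\big(\beta(B^e_0),\beta(B^e_t)\big),\qquad
A=\int_0^\infty(2e^{-2t}-e^{-t})\,c(t)\,dt,\qquad \eps=\frac bN .
\end{equation}

\begin{theorem}[Critical value]\label{thm:main}
There is $\eps_0>0$, depending only on $\Gamma$ and $v$, with the following property. Suppose that $\eps\le\eps_0$, and that the graph is either nearest-neighbor or of range $R$ with $N\ge\eps^{-3}$. Then
\[
\Big|\,N\lambda_c-1-\frac{1+A}{N}\,\Big|\le\eps^{5/4}.
\]
In particular, for fixed $T$ and $\beta$ on the nearest-neighbor graph,
\[
2d\lambda_c=1+\frac{1+A}{2d}+O(d^{-5/4}).
\]
\end{theorem}

Neither monotonicity nor reversibility of $T$ is assumed.

\subsubsection{Dependence on the speed}

Running the environment at \emph{speed} $\gamma$ means replacing $T$ by $\gamma T$. Put
\[
f(\gamma)=\frac{\gamma}{(1+\gamma)(2+\gamma)} .
\]
This function increases on $(0,\sqrt2]$ and decreases afterwards.

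\begin{theorem}[Dynamical percolation]\label{thm:dp}\leavevmode
\begin{enumerate}
\item[(i)] Fix $p\in(0,1)$ and $\gamma_0>0$. On the nearest-neighbor graph, uniformly in $\gamma\ge\gamma_0$,
\[
2dp\,\lambda_0(\gamma,p)=1+\frac1{2d}\Big(1+\frac{1-p}{p}f(\gamma)\Big)+O(d^{-5/4}).
\]
Hence, for all sufficiently large $d$,
\begin{equation}\label{eq:nonmon}
\lambda_0(1,p)>\max\big\{\lambda_0(\tfrac12,p),\ \lambda_0(4,p)\big\}.
\end{equation}
\item[(ii)] There is a constant $m$ such that \eqref{eq:nonmon} holds with $p=m/N$ on the range $R$ graph, in every dimension $d\ge1$, whenever $N\ge m^3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[General environments]\label{thm:all}
Consider the nearest-neighbor graph.
\begin{enumerate}
\item[(i)] For every irreducible $T$ and nonconstant $\beta$, there are $\gamma_1<1<\gamma_2$ with the following property. For all large $d$, there is a $\lambda$ for which the process survives at speeds $\gamma_1$ and $\gamma_2$ and dies out at speed $1$.
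\item[(ii)] For every $n$, there are a reversible environment and speeds $\gamma_1<\dots<\gamma_{2n}$ with the following property. For all large $d$, there is a $\lambda$ for which the process survives at speed $\gamma_i$ exactly when $i$ is even.
\end{enumerate}
\end{theorem}

The last result holds in every dimension and has a different, more elementary mechanism. It also covers the child-CPMRE of \cite{Stover}. In that model the environments sit on sites, and the rate from $y$ to $x$ is set by the environment at $x$.

\begin{theorem}[Every dimension]\label{thm:low}
Consider the nearest-neighbor graph in any dimension $d\ge1$, with recovery rate one and with environments either on edges or on sites. There are a two-state environment, infection rates $0<\beta_0<\beta_1$, and speeds $\gamma_1<1<\gamma_2$ such that the process survives at speeds $\gamma_1$ and $\gamma_2$ and dies out at speed $1$.
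\end{theorem}

\begin{remark}
Theorem \ref{thm:low} needs $\beta_0>0$. We do not decide monotonicity for nearest-neighbor dynamical percolation in low dimensions, including the case $d=1$ on which \cite{LR} concentrates.
\end{remark}

\section{Conditional intensities and the corrected count}\label{sec:cif}

From here through Section \ref{sec:surv}, and in Section \ref{sec:drift}, we assume that $\lambda\le2/N$ and that $\eps$ is sufficiently small in terms of $\Gamma$ and $v$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $\Gamma$ and $v$. Note that $\lambda\le\lambda b\le2\eps$. Also $|c(t)|\le b$, so $|A|\le2b$.

The \emph{history} of the infection is the record of its recoveries and transmissions, including the edge used by each transmission. A \emph{restricted process} starts from a finite set and follows the same graphical construction, except that we may remove infected sites and forbid edges according to rules which depend only on time and its own history. It is contained in the unrestricted process. An edge is \emph{active} if it is not forbidden and has exactly one infected endpoint. Write $D_\beta=\operatorname{diag}(\beta)$.

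\begin{lemma}\label{lem:filter}
Given the history of a restricted process up to time $t$, the states $B_t^e$ are independent, and they evolve afterwards as independent chains with generator $T$. Let $q_e=q_e(t)$ be the conditional law of $B^e_t$, and let $r_e=\lambda q_e\beta$. An active edge transmits with conditional intensity $r_e$. At a transmission across $e$, the vector $q_e$ jumps to $q_eD_\beta/q_e\beta$. At other times,
\begin{equation}\label{eq:ode}
q_e'=q_eT-1_{\{e\text{ active}\}}\,(\lambda q_eD_\beta-r_eq_e),\qquad q_e(0)=\pi .
\end{equation}
\end{lemma}

\begin{proof}
The number of transmissions is dominated by a Yule process, so there is no explosion. Let $J_e$ be the set of transmission times of $e$ up to time $t$. Given the environment, the likelihood of a history is
\[
\prod_e\Big(\prod_{s\in J_e}\lambda\beta(B_s^e)\Big)\exp\Big(-\int_0^t\lambda\beta(B^e_s)1_{\{e\text{ active at }s\}}\,ds\Big)
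\]
times a factor which does not involve the environment. Only finitely many factors differ from one, and each involves a single chain up to time $t$. Bayes' formula gives the independence statements.

By the Feynman--Kac formula, the unnormalized law of $B^e_t$ evolves with the matrix $T-1_{\{e\text{ active}\}}\lambda D_\beta$ and is multiplied by $\lambda D_\beta$ at the times in $J_e$. This is the usual MMPP filter; see Lemma 2.1 of \cite{Stover}. Normalizing gives \eqref{eq:ode}. The intensity is the conditional mean of $\lambda\beta(B_t^e)$.
\end{proof}

For the rest of this section, the process lives on a set $W\subset\Z^d$, with all edges leaving $W$ forbidden and no removals. Sums run over the sites and edges of $W$. We allow $q_e\ne\pi$ initially for finitely many $e$. For a functional $F$ of $(\eta,q)$, let $\cL F$ be its drift, that is, its derivative between jumps plus the sum of its jumps weighted by their intensities. Thus $F-\int\cL F\,dt$ is a local martingale.

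We first measure how much is known about the environment. For $\mu\bo=0$, set
\[
\|\mu\|_*=\sup_{t\ge0}e^{vt}\|\mu e^{tT}\|_1 .
\]
This norm satisfies $\|\mu\|_1\le\|\mu\|_*\le\Gamma\|\mu\|_1$ and $\|\mu e^{sT}\|_*\le e^{-vs}\|\mu\|_*$. Define
\[
m_e=\|q_e-\pi\|_*,\qquad X_x=\sum_{e\ni x}m_e,\qquad Z=\sum_x(X_x+X_x^2),\qquad \rho_x=\sum_{e\ni x,\ e\text{ active}}r_e .
\]
The last bracket in \eqref{eq:ode} has $\ell^1$ norm at most $2r_e$. Therefore
\begin{equation}\label{eq:m}
m_e\le2\Gamma,\qquad |r_e-\lambda|\le2\eps m_e,\qquad m_e'\le-vm_e+2\Gamma r_e1_{\{e\text{ active}\}},
\end{equation}
where the last inequality holds almost everywhere between transmissions.

\begin{lemma}\label{lem:Z}
We have $\cL Z\le-\frac v2Z+C|\eta|$.
\end{lemma}

\begin{proof}
The variable $X_x$ jumps at rate $\rho_x$, by at most $2\Gamma$. With \eqref{eq:m}, this gives
\[
\cL(X_x+X_x^2)\le-v(X_x+X_x^2)+C(1+X_x)\rho_x .
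\]
Let $u_x$ be $\lambda$ times the number of active edges at $x$. Then $u_x\le2$, $\sum_xu_x\le4|\eta|$, and $\rho_x\le u_x+2\eps X_x$. Since $u_x^2\le2u_x$, Young's inequality gives $CX_xu_x\le\frac v4X_x^2+C'u_x$. The term $2C\eps(X_x+X_x^2)$ is at most $\frac v4(X_x+X_x^2)$ for small $\eps$. Now sum over $x$.
\end{proof}

For $z=1,2$, let $g_z=(zI-T)^{-1}(\beta-\bo)$. Then
\begin{equation}\label{eq:g}
\pi g_z=0,\qquad\|g_z\|_\infty\le b,\qquad \lambda|q_eg_z|\le2\eps m_e,\qquad \pi D_\beta g_z=\int_0^\infty e^{-zt}c(t)\,dt .
\end{equation}
Put
\begin{equation}\label{eq:a}
a=\frac{1-\lambda A}{1+\lambda}=1+O(\eps),\qquad \Delta=N\lambda a-1 .
\end{equation}
We will see that $\lambda a$ acts as an effective infection rate and $\Delta$ as a growth rate.

\begin{definition}
Let $k_e$ be the number of infected endpoints of $e$, and let
\[
\psi_0=0,\qquad\psi_1=g_1,\qquad\psi_2=2g_1-2g_2-a\bo .
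\]
For a function $\varphi$ on sites, let $\varphi_e$ be its average over the endpoints of $e$. The \emph{corrected count} is
\[
\Phi_\varphi=\sum_{x\in\eta}\varphi(x)+\lambda\sum_e\varphi_e\,q_e\psi_{k_e}.
\]
\end{definition}

By \eqref{eq:g},
\begin{equation}\label{eq:Phi}
\Phi_\varphi=\sum_{x\in\eta}\varphi(x)-\lambda a\sum_{e:\,k_e=2}\varphi_e+O\Big(\eps\|\varphi\|_\infty\sum_{x\in\eta}X_x\Big).
\end{equation}
When $\varphi\ge0$, we also have
\begin{equation}\label{eq:half}
0\le\lambda a\sum_{e:\,k_e=2}\varphi_e\le\frac{1+\Delta}2\sum_{x\in\eta}\varphi(x).
\end{equation}

Let $n_x$ be the number of infected neighbors of $x$, and let $Q^\circ=\sum_{x\notin\eta}n_x(n_x-1)$. The next proposition is proved in Section \ref{sec:drift}.

\begin{proposition}\label{prop:drift}
Suppose that $0\le\varphi\le1$ and that $|\varphi(x)-\varphi(y)|\le\eps^{1/2}$ whenever $x\sim y$. Then
\[
\cL\Phi_\varphi=\sum_{y\in\eta}\Big(\lambda a\sum_{x\sim y}\varphi(x)-\varphi(y)\Big)-\Pi_\varphi
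+O\big(\eps^{3/2}(|\eta|+Z)+\eps^{1/2}\lambda^2Q^\circ\big),
\]
where $0\le\Pi_\varphi\le a\lambda^2Q^\circ$, with equality on the right when $\varphi\equiv1$.
\end{proposition}

\begin{lemma}\label{lem:Psi}
Suppose that $|\Delta|\le1/10$. There is $C_1=C_1(\Gamma,v)\ge1$ such that $\Psi=\Phi_1+C_1\eps^{3/2}Z$ satisfies
\[
\Psi\ge|\eta|/3,\qquad \cL\Psi\le(\Delta+C\eps^{3/2})|\eta| .
\]
\end{lemma}

\begin{proof}
For $\varphi\equiv1$, the error in \eqref{eq:Phi} is at most $\eps^{3/2}\sum_xX_x^2+C\eps^{1/2}|\eta|$ in absolute value. With \eqref{eq:half}, this gives the first claim. In Proposition \ref{prop:drift}, the first sum is at most $\Delta|\eta|$, and $-\Pi_1$ absorbs the error involving $Q^\circ$. For large $C_1$, Lemma \ref{lem:Z} absorbs the error involving $Z$.
\end{proof}

\section{Survival and extinction}\label{sec:surv}

Define $\lambda_\pm$ by
\[
N\lambda_\pm=1+\frac{1+A}N\pm\eps^{5/4}.
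\]
By \eqref{eq:a}, the corresponding growth rates are
\begin{equation}\label{eq:Delta}
\Delta=\pm\eps^{5/4}+O(\eps^2).
\end{equation}
We must show extinction at $\lambda_-$ and survival at $\lambda_+$. Extinction will follow at once from Lemma \ref{lem:Psi}. For survival, we keep the population large enough to suppress fluctuations and small enough to make $\Pi_\varphi$ negligible.

\subsection{Block construction}\label{sec:block}

Take $\lambda=\lambda_+$. Define the height $h(x)=x_1+\dots+x_d$ on the nearest-neighbor graph, and $h(x)=x_1/R$ on the range $R$ graph. On the neighbors of the origin, $h$ is symmetric, bounded by one, and has mean square $\sigma^2\in[1/3,1]$. Put
\[
K=\lceil\eps^{-11/8}\rceil,\qquad t_*=\lceil144/\Delta\rceil,\qquad M=\lceil100e^{580}\rceil,
\]
and define $L>0$ by
\begin{equation}\label{eq:L}
\frac{(1+\Delta)\sigma^2}{2L^2}=\frac\Delta{32}.
\end{equation}
Thus $t_*$ is of order $\eps^{-5/4}$ and $L$ is of order $\eps^{-5/8}$. In particular, $t_*=o(K)$. Here and below, $o(\cdot)$ refers to $\eps\to0$ and is uniform given $\Gamma$ and $v$.

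For $j\in\Z$, \emph{slab} $j$ is $\{x:4j-2\le h(x)/L<4j+2\}$, and its \emph{core} is $\{x:|h(x)/L-4j|\le1\}$. Stage $n$ is the time interval $[nt_*,(n+1)t_*)$. The \emph{bricks} of stage $n$ are the unions of slabs $j$ and $j+1$ with $j\equiv n\pmod2$.

We define a restricted process, starting from $K$ sites in core $0$. That core is infinite if $d\ge2$. If $d=1$, then $\eps\le\eps_0$ forces the range $R$ case, and the core has at least $N\ge\eps^{-3}$ sites. The rules are as follows.
\begin{enumerate}
\item[(i)] During each stage, edges joining different bricks are forbidden.
\item[(ii)] At the beginning of a stage, a brick is \emph{started} if one of its two cores has at least $K$ infected sites. We keep exactly $K$ of them, all in one core and chosen by a fixed rule. All other infected sites are removed.
\item[(iii)] A brick is \emph{aborted}, and all of its infected sites are removed, if its population exceeds $MK$. It is also aborted if its number of transmissions in an interval $[i,i+1)$, $i\in\Z$, reaches $6MK$.
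\end{enumerate}
A started brick \emph{succeeds} if each of its two cores has at least $K$ infected sites at the end of the stage.

\begin{lemma}\label{lem:memory}
At all times and in every brick, $\sum_xX_x\le CK$.
\end{lemma}

\begin{proof}
Let $Y$ be the sum of $m_e$ over all edges of the graph which meet a given slab. Initially $Y=0$. Any active edge meeting the slab lies in the brick which currently contains it, so there are at most $NMK$ such edges. By \eqref{eq:m}, between transmissions,
\[
Y'\le-vY+2\Gamma(2MK+2\eps Y)\le-\tfrac v2Y+CK .
\]
In each interval $[i,i+1)$, the variable $Y$ has at most $6MK$ jumps, each of size at most $2\Gamma$. Hence $Y\le CK$ at all times. A brick consists of two slabs.
\end{proof}

\begin{lemma}\label{lem:brick}
Given the history up to the beginning of a stage, each started brick succeeds with probability at least $9/10$.
\end{lemma}

\begin{proof}
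Let $W$ be the brick, and measure time from the beginning of the stage. Let $\tau$ be the minimum of $t_*$ and the abort time. Values at time $\tau$ are taken before any removal. Up to time $\tau$, both $|\eta|$ and $\sum_xX_x$ are $O(K)$. In particular $Z(0)=O(K^2)$, and Lemma \ref{lem:Z} gives
\begin{equation}\label{eq:intZ}
\E\int_0^\tau(Z+|\eta|)\,dt=O(K^2+t_*K)=O(K^2).
\end{equation}
We will use repeatedly that $\eps^{3/2}K^2=o(K)$.

\smallskip
\emph{Step 1: aborting is unlikely.} The total transmission intensity is at most $2MK+O(\eps K)\le3MK$. A Poisson variable with mean $3MK$ reaches $6MK$ with probability at most $e^{-MK}$. So the second abort rule applies with probability at most $t_*e^{-MK}=o(1)$.

By Lemma \ref{lem:Psi}, we have $\cL\Psi\le4\Delta\Psi$. Hence $e^{-4\Delta t}\Psi$, stopped at $\tau$, is a nonnegative supermartingale. By \eqref{eq:Phi}, its initial value is at most $K+o(K)$. Since $\Psi\ge|\eta|/3$ and $\Delta t_*\le145$, the maximal inequality shows that the population exceeds $MK$ with probability at most $4e^{580}/M\le1/25$.

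\smallskip
\emph{Step 2: there are few close pairs.} Let $P$ be the number of edges with $k_e=2$, and let $Q=\sum_{x\in\Z^d}n_x(n_x-1)\ge Q^\circ$. We claim that
\begin{equation}\label{eq:pairs}
\E\int_0^\tau(\lambda^2Q+\Delta\lambda P)\,dt=o(K).
\end{equation}
On the range $R$ graph, use $P\le|\eta|^2$ and $Q\le N|\eta|^2$. Since $N\ge\eps^{-3}$, the left side is $O(t_*K^2/N)=O(\eps^{3/8}K)$.

On the nearest-neighbor graph, let $w_i(y,z)$ be the number of $i$-step walks from $y$ to $z$. We have $w_2(y,z)\le2$ for $y\ne z$. We also have $w_3(y,z)\le3N$ if $y\sim z$, and $w_3(y,z)\le6$ otherwise. Now $Q$ is the sum of $w_2(y,z)$ over ordered pairs of distinct infected sites, so $Q\le2|\eta|^2$. Each pair is destroyed at rate two, and a healthy site $x$ is infected at rate $\rho_x\le\lambda n_x+2\eps X_x$. As $\eps K\ge1$, it follows that
\begin{align*}
\cL P&\le-2P+\lambda(Q+N|\eta|)+2\eps|\eta|\sum_xX_x\le-2P+C\eps K^2,\\
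\cL Q&\le-2Q+2\lambda\sum_{y,z\in\eta}w_3(y,z)+8\eps|\eta|\sum_xX_x\le-2Q+CP+C\eps K^2 .
\end{align*}
Both $P$ and $Q$ are initially $O(K^2)$. Integrating the two inequalities in turn gives
\[
\E\int_0^\tau(P+Q)\,dt=O(K^2+t_*\eps K^2)=O(\eps^{-1/4}K^2).
\]
Since $\lambda^2+\Delta\lambda=O(\eps^2)$, the left side of \eqref{eq:pairs} is again $O(\eps^{3/8}K)$.

\smallskip
\emph{Step 3: both cores are reached.} Let $\chi(z)=(1-z^2)_+^4$, which is a $C^3$ function. For $|z|\le1$ and $w=1-z^2$,
\begin{equation}\label{eq:chi}
\chi''-|\chi'|=w^2(48z^2-8w-8|z|w)\ge w^2(48-64w)\ge-16\chi .
\end{equation}
The last step is the inequality $(1-w)(3-w)\ge0$.

Suppose that the initial sites lie in core $j$. For one of the two values $z_0=4j\pm\frac12$, at least $K/2$ of them satisfy $|h(x)/L-z_0|\le\frac12$. Let $j'$ be the index of either core of $W$, and let $z(t)$ move linearly from $z_0$ at time $0$ to $4j'$ at time $t_*$. Then $|z'|\le4.5/t_*\le\Delta/32$. Define
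\[
\varphi_t(x)=e^{-\Delta t/2}\chi\big(h(x)/L-z(t)\big).
\]
This function vanishes outside $W$. It satisfies the hypotheses of Proposition \ref{prop:drift}, because $1/L=o(\eps^{1/2})$. By Taylor's formula, \eqref{eq:L} and \eqref{eq:chi},
\begin{align*}
\partial_t\varphi_t(y)+\lambda a\sum_{x\sim y}\varphi_t(x)-\varphi_t(y)
&=e^{-\Delta t/2}\Big(\frac\Delta2\chi-z'\chi'+\frac\Delta{32}\chi''\Big)+O(L^{-3})\\
&\ge-CL^{-3}.
\end{align*}

Let $F(t)=\Phi_{\varphi_t}$, evaluated at time $t$. Its drift is $\Phi_{\partial_t\varphi_t}+\cL\Phi_{\varphi_t}$. Apply \eqref{eq:Phi} to the first term, noting that $\|\partial_t\varphi_t\|_\infty=O(\Delta)$. Apply Proposition \ref{prop:drift} to the second. The drift is then at least
\[
-C\big(L^{-3}K+\Delta\eps K+\Delta\lambda P+\lambda^2Q+\eps^{3/2}(|\eta|+Z)\big).
\]
By \eqref{eq:intZ} and \eqref{eq:pairs}, the integral of this bracket over $[0,\tau]$ has expectation $o(K)$.

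When site $x$ changes state, $F$ jumps by $O(1+\eps X_x)$. Moreover $\sum_x\rho_x=O(K)$, and $\rho_x\le2+2\eps X_x=O(\eps K)$. The martingale part of $F(\tau)$ therefore has variance at most
\[
C\,\E\int_0^\tau\sum_x(1_{\{x\in\eta\}}+\rho_x)(1+\eps^2X_x^2)\,dt=O(t_*K+\eps^3K\cdot K^2)=o(K^2).
\]
By \eqref{eq:Phi} and \eqref{eq:half},
\[
F(0)\ge\tfrac13\cdot\tfrac K2\cdot(\tfrac34)^4-o(K)\ge K/25 .
\]
The inequalities of Markov and Chebyshev now give $F(\tau)\ge K/50$ with probability $1-o(1)$.

If the brick is not aborted, then $\tau=t_*$, and \eqref{eq:Phi} gives
\[
F(t_*)\le e^{-72}\,|\eta_{t_*}\cap\text{core }j'|+o(K).
\]
In that case $F(\tau)\ge K/50$ forces core $j'$ to contain at least $K$ infected sites. Applying this to both cores, the brick fails with probability at most $1/25+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

First take $\lambda=\lambda_-$ and $W=\Z^d$, and start from a single site. By Lemma \ref{lem:Psi} and \eqref{eq:Delta}, we have $\Psi\ge0$ and $\cL\Psi\le-\frac12\eps^{5/4}|\eta|$. Hence $\E\int_0^\infty|\eta_t|\,dt<\infty$, and the process dies out. Thus $\lambda_c\ge\lambda_-$.

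Now take $\lambda=\lambda_+$ and use the restricted process of Section \ref{sec:block}. The bricks of one stage have disjoint sites and edges. By Lemma \ref{lem:filter}, they evolve independently given the history before that stage. A successful brick starts both bricks of the next stage which overlap it.

By Lemma \ref{lem:brick}, the set of started bricks therefore dominates the cluster of the origin in oriented site percolation with parameter $9/10$. The critical parameter of that model is at most $3/4$ \cite{Liggett}. So the restricted process survives, and $\lambda_c\le\lambda_+$. \hfill$\square$

\begin{remark}
The extinction argument uses no geometry. On every graph with degrees at most $N$, it gives $N\lambda_c\ge1+(1+A)/N-C\eps^{3/2}$ for $\eps\le\eps_0$.
\end{remark}

\section{Dependence on the speed}\label{sec:speed}

At speed $\gamma$, condition \eqref{eq:mix} holds with $\gamma v$ in place of $v$, and the constant in \eqref{eq:A} becomes
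\[
A(\gamma)=\int_0^\infty(2e^{-2t}-e^{-t})\,c(\gamma t)\,dt .
\]
Note that $\int_0^\infty(2e^{-2t}-e^{-t})e^{-\gamma t}\,dt=f(\gamma)$.

\subsection{Proof of Theorem \ref{thm:dp}}

Let $\beta=1/p$ on the open state and $\beta=0$ on the closed state. Then
\[
\lambda_c=p\lambda_0,\qquad \eps=\frac1{Np},\qquad A(\gamma)=\frac{1-p}pf(\gamma).
\]
For all $\gamma\ge\gamma_0$, condition \eqref{eq:mix} holds with $\Gamma=1$ and $v=\gamma_0$. Theorem \ref{thm:main} gives the expansion in (i). Since $f(1)=\frac16$ and $f(\frac12)=f(4)=\frac2{15}$, inequality \eqref{eq:nonmon} follows.

In (ii), we have $\eps=1/m$ and $N\ge\eps^{-3}$, so Theorem \ref{thm:main} applies with $v=\frac12$ when $m$ is large. After multiplication by $m=Np$, the left side of \eqref{eq:nonmon} exceeds the right side by at least
\[
\frac{1-p}{30m}-2m^{-5/4}.
\]
As $p\le m^{-2}$, this is positive for large $m$. \hfill$\square$

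\subsection{Proof of Theorem \ref{thm:all}}

By Bochner's theorem, $c(t)=\int\cos(\omega t)\,\nu(d\omega)$ for a finite measure $\nu$. This measure is nonzero because $\beta$ is not constant. It has no atom at $0$ because $c(t)\to0$. Integrating in $t$ gives
\[
A(\gamma)=\int\frac{3\gamma^2\omega^2}{(1+\gamma^2\omega^2)(4+\gamma^2\omega^2)}\,\nu(d\omega).
\]
Thus $A(1)>0$. By dominated convergence, $A(\gamma)\to0$ both as $\gamma\to0$ and as $\gamma\to\infty$. Choose $\gamma_1<1<\gamma_2$ with $A(\gamma_i)<A(1)/2$, and define $\lambda$ by $N\lambda=1+(1+A(1)/2)/N$. Theorem \ref{thm:main}, applied at the three speeds, proves (i).

For (ii), let the environment consist of $n$ independent fair coins $\omega_1,\dots,\omega_n\in\{0,1\}$, where $\omega_i$ is resampled at rate $400^i$. Let $\beta=\frac2n\sum_i\omega_i$. Then
\[
n^2A(\gamma)=\sum_{i=1}^nf(400^i\gamma).
\]
Let $1\le j\le n$. At $\gamma=400^{-j}$, this sum is at least $f(1)=\frac16$. At $\gamma=20\cdot400^{-j}$, the bound $f(u)\le\min\{u/2,1/u\}$ shows that it is at most $(\frac1{20}+\frac1{40})\frac{400}{399}<\frac1{10}$. These two families of speeds alternate. Take $N\lambda=1+(1+\frac1{8n^2})/N$ and apply Theorem \ref{thm:main} at each of the $2n$ speeds. \hfill$\square$

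\subsection{Proof of Theorem \ref{thm:low}}

Each environment is resampled at rate $\gamma$ and then takes state $1$ with probability $\delta$ and state $0$ otherwise. We run the resampling clocks on all of $\mathbb R$. Each oriented edge carries \emph{weak} arrows at rate $\beta_0$, which are always usable. It also carries \emph{strong} arrows at rate $\beta_1-\beta_0$, which are usable when the governing environment is in state $1$. The governing environment is that of the edge or of the target site, according to the model.

\smallskip
\emph{Speed one.} Fix $s>0$. Call $(x,n)$ good if the following hold.
\begin{enumerate}
\item[(i)] During $[ns,(n+1)s)$, site $x$ has a recovery mark, and no weak arrow starts or ends at $x$.
\item[(ii)] Every environment governing arrows to or from $x$ is resampled during $[(n-1)s,ns)$, and all of its resamplings during $[(n-1)s,(n+1)s)$ give state $0$.
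\end{enumerate}
These events have a range of dependence which does not depend on the parameters. Their probability is as close to one as we wish if $s$ is large and then $\delta$ and $\beta_0$ are small. By the domination theorem for finite-range dependent fields \cite{LSS}, we may fix $\delta,\beta_0>0$ so that the pairs which are not good almost surely form no infinite connected set in $\Z^d\times\Z$.

If $(x,n)$ is good, an infection path can neither enter nor leave $x$ during $[ns,(n+1)s)$, and it cannot stay there throughout. An infinite infection path would thus visit an infinite connected set of pairs which are not good. Hence the process dies out at speed one, for every $\beta_1$.

\smallskip
\emph{Low speed.} Put $s=1/\gamma$. Divide the first coordinate axis into disjoint pairs of adjacent sites, and divide these into consecutive groups $G_j$ of $\ell$ pairs each. Call a pair \emph{$n$-strong} if each environment governing its internal arrows is resampled during $[(n-1)s,ns)$, is in state $1$ at time $ns$, and is not resampled during $[ns,(n+2)s]$. This has probability at least $(\delta(1-e^{-1})e^{-2})^2$, independently for different pairs. Call $(j,n)$ open if the following hold.
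\begin{enumerate}
\item[(i)] The group $G_j$ contains an $n$-strong pair.
\item[(ii)] On each pair of $G_j$, any two consecutive recovery marks in $[ns,(n+2)s]$ are separated by internal strong arrows in both directions.
\item[(iii)] In some unit subinterval of $[(n+1)s,(n+2)s]$, the set $G_{j-1}\cup G_j\cup G_{j+1}$ has no recovery mark, and its internal weak arrows connect each of its sites to every other.
\end{enumerate}

Suppose that $(j,n)$ is open and that $G_j$ is fully infected at some time in $[ns,(n+1)s]$. By (i) and (ii), one of its pairs retains the infection until time $(n+2)s$. By (iii), the groups $G_{j\pm1}$ are then fully infected at some time in $[(n+1)s,(n+2)s]$.

The range of dependence is again fixed. The probability of being open is as close to one as we wish if we take $\ell$ large, then $\gamma=\gamma_1<1$ small, and then $\beta_1$ large. By \cite{LSS} and comparison with oriented percolation, the process survives. Fix $\beta_1$ so large that, in addition, $\bar\beta=(1-\delta)\beta_0+\delta\beta_1$ exceeds the critical value of the standard contact process on $\Z^d$.

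\smallskip
\emph{High speed.} One environment governs $r$ oriented edges, where $r=2$ or $r=2d$. The usable arrows on these edges form a stationary two-state MMPP with rates $r\beta_0$ and $r\beta_1$, with each arrival assigned independently and uniformly to one of the $r$ edges.

By Theorem 1.4 of \cite{Broman}, in the form of Theorem 1.6 of \cite{Stover}, this MMPP dominates a Poisson process whose rate is the smaller eigenvalue of $\operatorname{diag}(r\beta_0,r\beta_1)$ minus the generator of the environment. Both eigenvalues are positive, so the smaller one is at least the determinant divided by the trace, which is
\[
\frac{r^2\beta_0\beta_1+r\gamma\bar\beta}{r(\beta_0+\beta_1)+\gamma}.
\]
This tends to $r\bar\beta$ as $\gamma\to\infty$. For a large $\gamma_2$, the process therefore dominates a supercritical contact process. \hfill$\square$

\section{The drift of the corrected count}\label{sec:drift}

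It remains to prove Proposition \ref{prop:drift}. The vectors $\psi_k$ and the constant $a$ were chosen to satisfy three identities.

\begin{lemma}\label{lem:id}
We have
\[
(T-I)\psi_1=\bo-\beta,\qquad T\psi_2+2(\psi_1-\psi_2)=2a\bo,\qquad 1+\lambda\pi D_\beta(\psi_2-\psi_1)=a .
\]
\end{lemma}

\begin{proof}
The first identity is the definition of $g_1$. For the second, note that $(2I-T)(g_1-g_2)=g_1$ and $T\bo=0$. Hence $(2I-T)\psi_2=2g_1-2a\bo$. For the third, we have $\psi_2-\psi_1=g_1-2g_2-a\bo$. By \eqref{eq:g} and \eqref{eq:A}, this gives $\pi D_\beta(\psi_2-\psi_1)=-A-a$. Finally, $1-\lambda(A+a)=a$ by \eqref{eq:a}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:drift}}

Recoveries contribute $-\sum_{y\in\eta}\varphi(y)$ to the drift of the site sum in $\Phi_\varphi$. We divide the rest of the drift into two parts.

\smallskip
\emph{Terms involving one edge.} To an edge $e$ we assign the changes in $\lambda\varphi_eq_e\psi_{k_e}$ caused by \eqref{eq:ode}, by recoveries at its endpoints, and by transmissions across $e$. We also assign to $e$ the change in the site sum caused by these transmissions.

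If $k_e=0$, there is no contribution. If $e=\{x,y\}$ and $k_e=2$, Lemma \ref{lem:id} shows that the contribution is
\begin{equation}\label{eq:two}
\lambda\varphi_e\,q_e\big(T\psi_2+2(\psi_1-\psi_2)\big)=\lambda a\big(\varphi(x)+\varphi(y)\big).
\end{equation}

Now let $e=\{x,y\}$ with $y$ infected and $x$ healthy. The flow \eqref{eq:ode}, the transmission, and the recovery of $y$ change $q_e\psi_{k_e}$ at the respective mean rates
\[
q_eT\psi_1-\lambda q_eD_\beta\psi_1+r_eq_e\psi_1,\qquad \lambda q_eD_\beta\psi_2-r_eq_e\psi_1,\qquad -q_e\psi_1 .
\]
Their sum is $q_e(T-I)\psi_1+\lambda q_eD_\beta(\psi_2-\psi_1)$. Since $\|D_\beta(\psi_2-\psi_1)\|_\infty\le Cb^2$, replacing $q_e$ by $\pi$ in the last term costs $O(\lambda b^2m_e)$. By Lemma \ref{lem:id}, the sum is $a-q_e\beta+O(\lambda b^2m_e)$. We multiply by $\lambda\varphi_e$ and add the change in the site sum. The contribution of $e$ is then
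\begin{equation}\label{eq:one}
\begin{aligned}
&r_e\varphi(x)+\varphi_e(\lambda a-r_e)+O(\eps^2m_e)\\
&\qquad=\lambda a\varphi(x)+(r_e-\lambda a)\big(\varphi(x)-\varphi_e\big)+O(\eps^2m_e).
\end{aligned}
\end{equation}

By \eqref{eq:m} and \eqref{eq:a}, we have $|r_e-\lambda a|\le C\eps(m_e+\lambda)$. Also $|\varphi(x)-\varphi_e|\le\eps^{1/2}$, and there are at most $N|\eta|$ active edges. Summing \eqref{eq:two} and \eqref{eq:one} over all edges therefore gives
\[
\lambda a\sum_{y\in\eta}\sum_{x\sim y}\varphi(x)+O\big(\eps^{3/2}(|\eta|+Z)\big).
\]

\emph{Terms involving two edges.} When a healthy site $x$ is infected across $e$, the number $k_{e'}$ increases by one for every other edge $e'\ni x$, while $q_{e'}$ is unchanged. By \eqref{eq:g}, the quantity $\lambda q_{e'}\psi_{k_{e'}}$ changes by
\[
-\lambda a1_{\{e'\text{ active}\}}+O(\eps m_{e'}).
\]
This happens at rate $r_e=\lambda+O(\eps m_e)$ for each of the $n_x$ active edges $e$ at $x$. The total contribution is
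\[
-\Pi_\varphi+O\Big(\sum_{x\notin\eta}\big(\eps\lambda n_xX_x+\eps^2X_x^2\big)\Big),
\qquad
\Pi_\varphi=a\lambda^2\sum_{x\notin\eta}(n_x-1)\sum_{e'\ni x,\ e'\text{ active}}\varphi_{e'} .
\]
Clearly $0\le\Pi_\varphi\le a\lambda^2Q^\circ$, with equality on the right for $\varphi\equiv1$.

To bound the error, use
\[
\eps\lambda n_xX_x\le\eps^{3/2}X_x^2+\eps^{1/2}\lambda^2n_x^2,
\qquad
\lambda^2\sum_{x\notin\eta}n_x^2\le\lambda^2Q^\circ+\lambda^2N|\eta|\le\lambda^2Q^\circ+4\eps|\eta| .
\]
The error is thus $O(\eps^{3/2}(|\eta|+Z)+\eps^{1/2}\lambda^2Q^\circ)$. Adding the two parts and the recovery term proves the proposition. \hfill$\square$

\end{document}
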